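# The Detection Boundary for Two-Sample Testing in the Total Variation Integral Probability Metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far apart two distributions must be, in the integral probability metric over functions of bounded variation (the TV IPM), for a two-sample test to tell them apart. For densities on $\mathbb R^d$ bounded by $B$, smaller sample size $m$, and error probabilities $\alpha,\beta\le1/4$, the answer in every dimension $d\ge2$ is of order $B^{1-1/d}\min\{1,\log(m/(\alpha\beta))/m\}^{1/d}$. No assumption is made on the support, and no lower bound on the densities is needed. This closes the gap between $\sqrt{\log m/m}$ and $\log m/\sqrt m$ left in the plane by Green, Balakrishnan and Tibshirani. The optimal rate is attained by a new polynomial-time test. We also show that the rate of their graph TV test in the plane is $(\log m)^{3/4}/\sqrt m$, so that test is not optimal there.

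## 1 Introduction

Given independent samples $X_1,\dots,X_{n_1}\sim P$ and $Y_1,\dots,Y_{n_2}\sim Q$ in $\mathbb R^d$, we wish to test whether $P=Q$. Green, Balakrishnan and Tibshirani (2024), hereafter GBT, proposed measuring departures from the null by the *TV IPM*
$$
d_{\rm BV}(P,Q)=\sup\Big\{\int f\,d(P-Q):\ f\in L^1(\mathbb R^d),\ {\rm TV}(f)\le1\Big\}.
$$
Here ${\rm TV}(f)$ is the total mass of the distributional gradient $Df$. This metric compares the discrepancy $P(A)-Q(A)$ with the perimeter of $A$, which makes it sensitive to localized differences.

Put $m=\min(n_1,n_2)$. GBT consider bounded densities on the unit cube whose mixture is bounded away from zero. Their Theorem 1 states that a graph-based test has power $1-\beta$ once $d_{\rm BV}(P,Q)$ exceeds a constant times
$$
\beta^{-1}(\log m/m)^{1/d}\quad(d\ge3),\qquad\qquad \beta^{-3/2}\log m/\sqrt m\quad(d=2).
$$
Their Theorem 2 gives a lower bound of order $(\log m/m)^{1/d}$. In the plane, these bounds leave open both the minimax rate and the optimality of their test.

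Matching theory suggests an answer. In the plane, the largest ratio of empirical discrepancy to perimeter, above the sampling scale, is of order $(\log m)^{3/4}/\sqrt m$ (Leighton and Shor, 1989). We show that this is the rate of the graph TV test, but that it is not the minimax rate. A different test detects separations of order $\sqrt{\log m/m}$, which lie below the noise level of the empirical metric.

### 1.1 Illustrative example

The following heuristic is not used in the proofs. A planar curve of unit length meets about $2^j$ dyadic squares of side $2^{-j}$, and about $\log m$ scales are relevant. Suppose that in each of these squares, $P$ and $Q$ divide their mass among the four quadrants in ways that differ by $\tau$ standard errors. These differences can add up to $d_{\rm BV}\approx\tau\log m/\sqrt m$. An optimal test must therefore detect $\tau\approx(\log m)^{-1/2}$ without knowing the curve.

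Our statistic is computed by a recursion up the dyadic tree. Along any curve, the evidence $F$ per unit length evolves roughly as $F\mapsto F+cF^2$, which becomes large after about $1/F$ steps. The squares supply $F\approx\tau^2$, and $\log m$ steps are available. So $\tau^2\approx1/\log m$ is enough.

### 1.2 Outline and summary

Section 2 defines the *cascade test*, and Section 3 states our results.

- Theorems 1 and 2 identify the detection boundary, up to constants depending only on $d$, for all sample sizes, all density bounds and all $\alpha,\beta\le1/4$.
- Theorem 3 lowers the planar guarantee for the graph TV test from $\log m/\sqrt m$ to $(\log m)^{3/4}/\sqrt m$, and shows that this cannot be improved.

Section 4 discusses extensions. All proofs are in the appendix.

### 1.3 Related work

The closest work is that of GBT, whose planar upper bound rests on a spectral estimate of Hütter and Rigollet (2016). Theorem 2 uses a variant of their localized alternatives, and Theorem 3 uses their comparison between neighborhood graphs and grids.

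The exponent $3/4$, and the reduction of discrepancy problems to lattice curves, come from Leighton and Shor (1989). García Trillos and Slepčev (2015) extended the matching upper bound to nonuniform densities. Ding and Wirth (2023) treat the Gaussian analogue, which Zhang (2026) applies to TV denoising. Cheng, Otto, Palmieri and Wachtel (2026) prove that the rescaled expected matching cost converges. These works measure the size of the noise and do not address testing below it.

Arias-Castro, Candès, Helgason and Zeitouni (2008) showed that a path with a vanishingly weak signal can be detected in a planar lattice. Chatterjee and Zeitouni (2018) removed the need to know its starting point by iterating a quadratic statistic across scales, building on Lacoin (2010). Their idea of multiscale amplification is the main inspiration for our test. Their signal has a constant positive mean on a single lattice path. Ours has unknown signs and is spread arbitrarily over locations and scales.

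Our recursion averages over fractal percolation clusters (see Peres, 1996). It resembles context-tree weighting (Willems, Shtarkov and Tjalkens, 1995) and the hierarchical pinning recursion of Derrida, Hakim and Vannimenus (1992). We analyze it by size-biasing, a standard device for branching processes (Lyons, Pemantle and Peres, 1995), and calibrate it as an e-value (Vovk and Wang, 2021).

### 1.4 Notation

Constants $c,C,C_0,C_1,\dots$ are positive and depend only on $d$, except in Theorem 3 and its proof, where they may depend on $B$. We write $|A|$ for volume or cardinality and ${\rm per}(A)$ for perimeter. For a cube $\Delta$, we write $\ell_\Delta$ for its side, $f_\Delta$ for the mean of $f$ on it, and $|Df|(\Delta)$ for the variation of $f$ in its interior. The notation $\Delta'\prec\Delta$ means that $\Delta'$ is one of the $2^d$ dyadic children of $\Delta$.

## 2 Cascade Test

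The test takes as input a density bound $B$ and error probabilities $\alpha,\beta\in(0,1/4]$. Multiplying the data by $B^{1/d}$ turns the density bound into $1$ and divides $d_{\rm BV}$ by $B^{1-1/d}$. We therefore describe the test for $B=1$. Set
$$
K=\log\frac{m}{\alpha\beta},\qquad N=\lfloor m/2\rfloor .
$$
If $N<2^{d+6}K$, the test accepts. Otherwise let $J\ge1$ be the largest integer with $N2^{-Jd}\ge64K$.

Tile $\mathbb R^d$ by unit cubes with integer vertices, and fix one such cube $U$. Let $\mathcal D_j$ be its dyadic subcubes of side $2^{-j}$, and let $\mathcal D=\bigcup_{0\le j<J}\mathcal D_j$.

### 2.1 Cascades

A *subtree with root* $R\in\mathcal D$ is a set $\mathcal T\subseteq\mathcal D$ of subcubes of $R$ that contains $R$ and the parent of each of its other members. A cube of side $2^{-k}\ell_R$ has *depth* $k$, and $\mathcal T_k$ denotes the members of depth $k$.

Given positive inputs $(L_\Delta)_{\Delta\subseteq R}$, define their *cascade* from the bottom up by
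$$
\Lambda_\Delta=L_\Delta\prod_{\Delta'\prec\Delta,\ \Delta'\in\mathcal D}\frac{1+\Lambda_{\Delta'}}2 . \tag{1}
$$
The output $\Lambda_R$ is increasing in every input. If the inputs are independent with means at most one, then $\mathbb E\Lambda_R\le1$.

### 2.2 Local statistics

For $i\le N$, let $X_i^U=X_i$ if $X_i\in U$ and an independent fair coin lands heads. Otherwise let $X_i^U$ be a fresh uniform point of $U$. Define $Y_i^U$ in the same way, and call the resulting laws $P_U,Q_U$. If $P$ has a density $p\le1$, then $P_U$ has density
$$
p_U=\tfrac12p+1-\tfrac12P(U)\in[\tfrac12,\tfrac32]\quad\text{on }U. \tag{2}
$$

For $\Delta\in\mathcal D$ put $r_\Delta=\lfloor N|\Delta|/8\rfloor$, so that $r_\Delta\ge N|\Delta|/16$. Take the first $r_\Delta$ points $X_i^U$ that fall in $\Delta$, and the first $r_\Delta$ points $Y_i^U$ that do. For $\Delta'\prec\Delta$, let $S_{\Delta,\Delta'}$ be the number of the former in $\Delta'$ minus the number of the latter in $\Delta'$. Define $S'_{\Delta,\Delta'}$ likewise from the next $r_\Delta$ points of each sample in $\Delta$.

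For each root $R\in\mathcal D$ we form up to two cascades.

- The *strong-signal cascade* $\Lambda^{\rm s}_R$ has inputs
$$
L_\Delta=\frac1{2^d\sqrt2}\sum_{\Delta'\prec\Delta}\exp\Big(\frac{S_{\Delta,\Delta'}^2}{4r_\Delta}\Big).
$$
- The *weak-signal cascade* $\Lambda^{\rm w}_R$ is used only when $d=2$. At depth $k$ it has inputs
$$
L_\Delta=1+\lambda_k\xi_\Delta,\qquad \lambda_k=\frac1{10(k+1)},\qquad \xi_\Delta=\frac14\sum_{\Delta'\prec\Delta}{\rm sgn}(S_{\Delta,\Delta'})\,{\rm sgn}(S'_{\Delta,\Delta'}),
$$
where ${\rm sgn}(0)=0$.

If some $\Delta\in\mathcal D$ receives fewer than $2r_\Delta$ points from either sample, all cascades in $U$ are set to zero.

Finally, put $\zeta_i=\mathbf 1(X_i\in U)-\mathbf 1(Y_i\in U)$ and define the *mass statistic*, with $0/0=0$, by
$$
M_U=\frac1{\sqrt2}\exp\bigg(\frac{(\sum_{i\le N}\zeta_i)^2}{4\sum_{i\le N}\zeta_i^2}\bigg).
$$
Let $E_U$ be the average of $M_U$ and all the cascades in $U$.

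### 2.3 Calibration

The observations $X_i,Y_i$ with $N<i\le2N$ have not yet been used. Each of them *nominates* the unit cube that contains it. Let $E$ be the average of $E_U$ over these $2N$ nominations. The cascade test rejects when $E\ge1/\alpha$. For fixed $d$, it takes $O(m^2\log m)$ arithmetic operations.

## 3 Minimax TV IPM Testing

### 3.1 Problem setup and background

Let $\mathcal P(d,B)$ consist of all pairs of distributions on $\mathbb R^d$ with densities bounded by $B$. The *detection boundary* $\rho^*$ is the infimum of those $\rho$ for which some level-$\alpha$ test has power at least $1-\beta$ against every $(P,Q)\in\mathcal P(d,B)$ with $d_{\rm BV}(P,Q)\ge\rho$.

GBT work with a class $\mathcal P^\infty(d,B)\subset\mathcal P(d,2B)$, where $B\ge2$. It consists of the pairs supported on $\Omega=(0,1)^d$ whose densities satisfy $|p-q|\le B$ and $1/B\le\mu\le B$ there. Here $\mu=(n_1p+n_2q)/n$ and $n=n_1+n_2$.

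### 3.2 Risk of the cascade test

**Theorem 1.** *Let $d\ge2$, $B>0$, $n_1,n_2\ge1$ and $\alpha,\beta\in(0,1/4]$. The cascade test has level $\alpha$ under every null $P=Q$. It has power at least $1-\beta$ against every $(P,Q)\in\mathcal P(d,B)$ with*
$$
d_{\rm BV}(P,Q)\ge C\,B^{1-1/d}\min\Big\{1,\frac{\log(m/(\alpha\beta))}m\Big\}^{1/d}.
$$

**Remark 1.** Together with Theorem 2 of GBT, this shows that the detection boundary in their problem is of order $(\log m/m)^{1/d}$ for every $d\ge2$. When $d\ge3$, the gains are the removal of the support and lower-density assumptions and the optimal dependence on $B$, $\alpha$ and $\beta$.

### 3.3 Lower bound on the detection boundary

**Theorem 2.** *In the setting of Theorem 1, every level-$\alpha$ test has power less than $1-\beta$ against some $(P,Q)\in\mathcal P(d,B)$ with*
$$
d_{\rm BV}(P,Q)\ge c\,B^{1-1/d}\min\Big\{1,\frac{\log(m/(\alpha\beta))}m\Big\}^{1/d}.
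$$

Theorems 1 and 2 thus determine $\rho^*$ up to a factor depending only on $d$.

### 3.4 The graph TV test in the plane

Let $d=2$ and $n_1=n_2=m$. Write $Z_1,\dots,Z_n$ for the pooled sample and $\sigma\in\{\pm1\}^n$ for its labels. Up to a factor $m$, the graph TV statistic of GBT is
$$
T=\sup\{\sigma^\top\theta:{\rm DTV}(\theta)\le1\},\qquad {\rm DTV}(\theta)=\sum_{i,j}|\theta_i-\theta_j|\,\mathbf 1(\|Z_i-Z_j\|_2\le\varepsilon).
$$
We use their radius $\varepsilon=2\sqrt2\,(24B\log n/n)^{1/2}$. The test rejects when $T$ exceeds its $(1-\alpha)$ permutation quantile.

**Theorem 3.** *(a) Let $n$ be sufficiently large, depending on $B$, and let $\alpha\ge1/n$. The graph TV test has power at least $1-1/n$ against every pair in $\mathcal P^\infty(2,B)$ with $d_{\rm BV}\ge C(\log n)^{3/4}/\sqrt n$.*

*(b) Let $B\ge B_0$, an absolute constant. There are pairs in $\mathcal P^\infty(2,B)$ with $d_{\rm BV}\ge c(\log n)^{3/4}/\sqrt n$ against which the power is at most $\alpha+o(1)$, as $m\to\infty$ through perfect squares.*

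**Remark 2.** Part (a) follows fairly directly from known matching bounds. Part (b) needs more than a lower bound on the noise, since a signal smaller than the noise could still shift the statistic detectably. We show that, with high probability, the statistic ignores the region carrying the signal.

## 4 Extensions

To test $P=P_0$ for a known $P_0$ with density at most $B$, one can simulate the second sample from $P_0$, and Theorem 1 applies unchanged.

If $B$ is unknown, run the test with $B=2^i$ at level $\alpha/(3(1+|i|)^2)$ for each $i\in\mathbb Z$, and reject if any run rejects. This only adds $O(\log(2+|\log B|))$ to the logarithm in Theorem 1.

We have not optimized constants or studied the test numerically. Unbounded densities are not covered by our results.

## Appendix A. Proof of Theorem 1

### A.1 Proof outline

We take $B=1$. The standard facts (F1)–(F5) and Lemma 3 are in Appendix D.

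By (F1), $d_{\rm BV}\le C$ on $\mathcal P(d,1)$. So the theorem is vacuous when $N<2^{d+6}K$, provided its constant is large. From now on $N\ge2^{d+6}K$, which gives
$$
2^{-J}\asymp(K/N)^{1/d},\qquad J\le K,\qquad 1+2|\mathcal D|\le N\le e^K .
$$

Step 1 proves that the test has level $\alpha$, and Step 2 reduces its power to a single unit cube. Step 3 shows that a large TV IPM forces a strong or a weak signal along some subtree. Steps 4 and 5 show that the two cascades detect these signals. Step 5 is the heart of the argument.

### A.2 Step 1: Independence and level

Extend $(X_i^U)$ and $(Y_i^U)$ to infinite i.i.d. sequences. For each $\Delta\in\mathcal D$, record the children visited by the successive points $X_i^U$ that fall in $\Delta$. These records are i.i.d. sequences with law $P_U(\cdot\mid\Delta)$, independent across $\Delta$.

To see this, attach such an independent sequence to every cube. Send points down the tree one at a time, each using the first unused entry at every cube it visits. The terminal cubes of these points are i.i.d. with the correct law, and the attached sequences are their records. The same holds for $(Y_i^U)$.

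Consequently, statistics computed from the infinite sequences are independent across $\Delta$. We analyze these *ideal* statistics. The actual cascades equal the ideal ones if every cube receives enough points, and are zero otherwise.

Suppose $P=Q$. Each $S_{\Delta,\Delta'}$ is symmetric, so $\mathbb E\xi_\Delta=0$. By (F5), the strong-signal inputs have mean at most one. Hence all cascades have mean at most one. Applying (F5) conditionally on $(|\zeta_i|)_i$ gives $\mathbb EM_U\le1$. The nominations are independent of the $E_U$, so $\mathbb EE\le1$. Markov's inequality gives level $\alpha$.

### A.3 Step 2: Localization

Put $w_U=P(U)+Q(U)$, and call $U$ *heavy* if $w_U\ge2K/N$.

**Proposition 1.** *With maxima taken over heavy cubes (and equal to zero if there are none),*
$$
d_{\rm BV}(P,Q)\le C\Big\{(K/N)^{1/d}+\max_U\frac{|P(U)-Q(U)|}{\sqrt{w_U}}+\max_Ud_{\rm BV}(P_U,Q_U)\Big\}.
$$

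*Proof.* For ${\rm TV}(f)\le1$, write
$$
\int f(p-q)=\sum_Uf_U\,(P(U)-Q(U))+\sum_U\int_U(f-f_U)(p-q).
$$
By Jensen's inequality and (F1), $\|(f_U)\|_{\ell^{d/(d-1)}}\le C$. So the first sum is at most $C$ times the $\ell^d$ norm of $(P(U)-Q(U))_U$, which is at most its $\ell^2$ norm. Since $\sum_Uw_U=2$,
$$
\sum_U(P(U)-Q(U))^2\le\frac{4K}N+2\max_{U\text{ heavy}}\frac{(P(U)-Q(U))^2}{w_U}.
$$
Note also that $(K/N)^{1/2}\le(K/N)^{1/d}$.

Now consider the second sum. If $U$ is not heavy, then $\int_U|p-q|^d\le w_U<2K/N$, so (F2) bounds its term by $C(K/N)^{1/d}|Df|(U)$. If $U$ is heavy, then by (2) its term equals $2\int_U(f-f_U)(p_U-q_U)$. By (F3) this is at most $Cd_{\rm BV}(P_U,Q_U)|Df|(U)$. Finally, $\sum_U|Df|(U)\le1$. ∎

### A.4 Step 3: From separation to signals on subtrees

Fix $U$. For $\Delta\in\mathcal D$ define
$$
\delta_\Delta=\max_{\Delta'\prec\Delta}\big|P_U(\Delta'\mid\Delta)-Q_U(\Delta'\mid\Delta)\big|,\qquad\tau_\Delta=\sqrt{r_\Delta}\,\delta_\Delta .
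$$
When $d=2$, call a subtree *thin* if $|\mathcal T_k|\le4\cdot2^k$ for all $k$.

**Proposition 2.** *For all $C_1,C_2$ there is $C_3$ such that $d_{\rm BV}(P_U,Q_U)\le C_3(K/N)^{1/d}$ whenever the following two conditions hold.*

- **(S)** *Every subtree satisfies $\sum_{\Delta\in\mathcal T}\tau_\Delta^2\le C_1(|\mathcal T|+K)$.*
- **(W)** *If $d=2$, every thin subtree and every integer $s\ge\log_2K$ satisfy*
$$
\sum_{k=9s}^{10s-1}2^{-k}\sum_{\Delta\in\mathcal T_k}\min(\tau_\Delta^2,1)\le C_2 .
$$

*Proof.* Put ${\rm osc}_\Delta f=\int_\Delta|f-f_\Delta|$. We first show that
$$
\Big|\int f\,d(P_U-Q_U)\Big|\le C\sum_{\Delta\in\mathcal D}\delta_\Delta\,{\rm osc}_\Delta f+C\sum_{\Delta\in\mathcal D_J}{\rm osc}_\Delta f. \tag{3}
$$
Let $I_j=\sum_{\Delta\in\mathcal D_j}P_U(\Delta)\,\mathbb E_{Q_U}[f\mid\Delta]$. Then $I_0=\mathbb E_{Q_U}f$, and
$$
I_{j+1}-I_j=\sum_{\Delta\in\mathcal D_j}P_U(\Delta)\sum_{\Delta'\prec\Delta}\big(P_U(\Delta'\mid\Delta)-Q_U(\Delta'\mid\Delta)\big)\,\mathbb E_{Q_U}[f-f_\Delta\mid\Delta'].
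$$
By (2), the term indexed by $\Delta$ is at most $C\delta_\Delta\,{\rm osc}_\Delta f$ in absolute value. Likewise $|\mathbb E_{P_U}f-I_J|\le C\sum_{\mathcal D_J}{\rm osc}_\Delta f$. This proves (3).

We will also use two simple bounds. The definition of $r_\Delta$ gives $\delta_\Delta\le4\tau_\Delta/\sqrt{N|\Delta|}$. Condition (S), applied to a single cube, gives $\tau_\Delta\le C\sqrt K$.

*The case $d\ge3$.* If ${\rm TV}(f)\le1$, then (F2) gives $\sum_{\mathcal D_j}{\rm osc}_\Delta f\le C2^{-j}$. So the right side of (3) is at most
$$
C\sqrt{K/N}\sum_{j<J}2^{j(d/2-1)}+C2^{-J}\le C(K/N)^{1/d}.
$$

*The case $d=2$: thin subtrees.* We claim that every thin subtree satisfies
$$
\sum_k2^{-k}\sum_{\Delta\in\mathcal T_k}\tau_\Delta\le C\sqrt K. \tag{4}
$$
Apply (S) to the part of $\mathcal T$ of depth at most $k$. This gives
$$
2^{-k}\sum_{\Delta\in\mathcal T_k}(1+\tau_\Delta^2)\le C(1+K2^{-k}). \tag{5}
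$$
Let $s_1=\max(18,\lceil\log_2K\rceil)$. By (5) and Cauchy–Schwarz, the depths $k<9s_1$ contribute at most $C\sum_{k<9s_1}(1+\sqrt{K2^{-k}})\le C\sqrt K$ to (4).

Next put $s_{i+1}=\lfloor10s_i/9\rfloor$, so that $s_{i+1}\ge19s_i/18$. The windows $[9s_i,10s_i)$ cover all remaining depths, and on them the right side of (5) is bounded. Since $\tau\le\min(\tau,1)\sqrt{1+\tau^2}$, Cauchy–Schwarz with (W) and (5) bounds the contribution of window $i$ by $C\sqrt{s_i}$. Only windows with $9s_i\le J$ contribute, and the $s_i$ grow geometrically. Their total is therefore at most $C\sqrt J\le C\sqrt K$. This proves (4).

*The case $d=2$: curves.* Apply Lemma 3 with mesh $2^{-J}$. It suffices to prove that
$$
|P_U(A)-Q_U(A)|\le CL\sqrt{K/N}
$$
whenever $A$ is enclosed by a simple closed lattice path $\gamma$ of length $L$.

Say that a curve *crosses* a square if it meets the interior. For $f=\mathbf 1_A$, the last sum in (3) vanishes, and only squares crossed by $\gamma$ contribute to the first sum. These satisfy ${\rm osc}_\Delta f\le2\min(\ell_\Delta^2,L^2)$. Hence
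$$
|P_U(A)-Q_U(A)|\le\frac C{\sqrt N}\sum_{\Delta\in\mathcal D\text{ crossed by }\gamma}\tau_\Delta\min(\ell_\Delta,L^2/\ell_\Delta). \tag{6}
$$

Let $\ell$ be the smallest integer power of two with $\ell\ge\min(L,1)$. Cut $\gamma$ into $\lceil L/\ell\rceil$ arcs of length at most $\ell$. A curve of length at most $t$ crosses at most four squares of a grid of mesh $t$. Thus each arc crosses at most four squares of side $\ell$. Inside each of these, the members of $\mathcal D$ crossed by the arc form a thin subtree, as one sees by cutting the arc into $2^k$ equal pieces. By (4), the squares of side at most $\ell$ contribute at most $C\lceil L/\ell\rceil\ell\sqrt K\le CL\sqrt K$ to the sum in (6).

Larger squares occur only if $L\le\ell$, and then $\gamma$ crosses at most four of each size. They contribute at most $C\sqrt K\sum_{i\ge1}L^2/(2^i\ell)\le CL\sqrt K$. ∎

### A.5 Step 4: Strong signals

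**Lemma 1.** *For a suitable $C_1$, if a subtree with root $R$ violates (S), then the ideal cascade satisfies $\mathbb P(\Lambda_R^{\rm s}<e^{3K})\le e^{-K}$.*

*Proof.* Let $S=S_{\Delta,\Delta'}$ for a child attaining $\delta_\Delta$. Then $S^2\ge\frac12r_\Delta^2\delta_\Delta^2-(S-\mathbb ES)^2$, so (F5) gives $\mathbb EL_\Delta^{-1}\le2^{d+1}e^{-\tau_\Delta^2/8}$.

By (1), $\Lambda_R^{\rm s}\ge\prod_{\Delta\in\mathcal T}2^{-2^d}L_\Delta$. Independence and Markov's inequality now give
$$
\mathbb P(\Lambda_R^{\rm s}<e^{3K})\le\exp\Big(3K+C|\mathcal T|-\tfrac18\sum_{\Delta\in\mathcal T}\tau_\Delta^2\Big).
$$
This is at most $e^{-K}$ when $C_1$ is large. ∎

### A.6 Step 5: Weak signals

Throughout this step $d=2$.

**Lemma 2.** $\mathbb E\xi_\Delta\ge c\min(\tau_\Delta^2,1)$.

*Proof.* We have $\mathbb E\xi_\Delta=\frac14\sum_{\Delta'}(\mathbb E\,{\rm sgn}\,S_{\Delta,\Delta'})^2$. For a child attaining $\delta_\Delta$, the variable $S=S_{\Delta,\Delta'}$ is a difference of independent ${\rm Bin}(r_\Delta,a)$ and ${\rm Bin}(r_\Delta,a')$ variables. By (2), $a,a'\in[1/10,1/2]$.

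Assume without loss of generality that $a\ge a'$, and put $\vartheta=\log\frac{a(1-a')}{a'(1-a)}\ge4\delta_\Delta$. Then $\mathbb P(S=j)=e^{j\vartheta}\mathbb P(S=-j)$, so
$$
\mathbb E\,{\rm sgn}\,S=\mathbb E\tanh(\vartheta|S|/2).
$$
Also $\mathbb ES^2\ge(\mathbb ES)^2+cr_\Delta$ and $\mathbb ES^4\le8(\mathbb ES)^4+Cr_\Delta^2$. The Paley–Zygmund inequality gives $\mathbb P(|S|\ge c\sqrt{r_\Delta})\ge c$. Hence $\mathbb E\,{\rm sgn}\,S\ge c\min(\tau_\Delta,1)$. ∎

**Proposition 3.** *There is an absolute constant $C_0$ with the following property. Let $\xi_\Delta\in[-1,1]$ be independent with means $\mu_\Delta\ge0$, and let $\Lambda_R$ be the cascade with inputs $1+\lambda_k\xi_\Delta$. Suppose a thin subtree with root $R$ and an integer $s\ge1$ satisfy*
$$
\sum_{k=9s}^{10s-1}2^{-k}\sum_{\Delta\in\mathcal T_k}\mu_\Delta\ge C_0 .
$$
*Then $\mathbb P(\log\Lambda_R<6\cdot2^{8s})\le\exp(-2^{4s})$.*

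*Proof.* We compare $\Lambda$ with two auxiliary cascades. At depth $k$, put
$$
\hat L_\Delta=\frac{1+\lambda_k\xi_\Delta}{1+\lambda_k\mu_\Delta},\qquad\theta_\Delta=\log(1+\lambda_k\mu_\Delta)\,\mathbf 1(\Delta\in\mathcal T,\ 9s\le k<10s).
$$
Let $W$ be the cascade with inputs $\hat L_\Delta$, and $V$ the cascade with inputs $e^{\theta_\Delta}\hat L_\Delta$. Then $W_\Delta\le V_\Delta\le\Lambda_\Delta$ and $\mathbb EW_\Delta=1$. Define $D_\Delta=\log(V_\Delta/W_\Delta)\ge0$.

*(i) The variance of $W$.* We claim that ${\rm Var}\,W_\Delta\le1/(20(k+1))$ at depth $k$. Suppose this holds for the children of $\Delta$, if there are any. Put $u=\lambda_k^2+1/(20(k+2))$, so that $u\le0.06/(k+1)$. Then
$$
\mathbb EW_\Delta^2\le(1+\lambda_k^2)\prod_{\Delta'}\big(1+\tfrac14{\rm Var}\,W_{\Delta'}\big)\le e^u\le1+u+u^2 .
$$
It follows that
$$
{\rm Var}\,W_\Delta\le\frac1{20(k+2)}+\frac{0.0136}{(k+1)^2}\le\frac1{20(k+1)}.
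$$
In particular, $\mathbb EW_\Delta^2\le21/20$ for every $\Delta$.

*(ii) Size-biased moments.* At each cube define
$$
\bar W=\frac{1+W}2,\qquad\pi=\frac W{1+W},\qquad G=\log\frac{1+V}{1+W}=\log\big(1+\pi(e^D-1)\big).
$$
Then $W_\Delta=\hat L_\Delta\prod_{\Delta'}\bar W_{\Delta'}$ and $D_\Delta=\theta_\Delta+\sum_{\Delta'}G_{\Delta'}$.

Let $\omega(t)=t-1+e^{-t}$. This function is convex and increasing on $[0,\infty)$, with $\omega(0)=0$. For fixed $\pi$ and $D\ge0$,
$$
\frac{\partial G}{\partial D}-\pi=\frac{\pi(1-\pi)(e^D-1)}{1-\pi+\pi e^D}\ge\pi(1-\pi)(1-e^{-D}).
$$
Hence $\pi D+\pi(1-\pi)\omega(D)\le G\le D$. Since $\bar W\pi=W/2$ and $\bar W\pi(1-\pi)=\pi/2$, we obtain
$$
\bar WG\ge\tfrac12WD+\tfrac12\pi\,\omega(D). \tag{7}
$$

Put $x_\Delta=\mathbb E[W_\Delta D_\Delta]$ and $y_\Delta=\mathbb E[W_\Delta^2D_\Delta]$. The variable $\hat L_\Delta$ and the pairs $(\bar W_{\Delta'},G_{\Delta'})$ are independent, and $\mathbb E\hat L_\Delta=\mathbb E\bar W_{\Delta'}=1$. Using (i) and $\mathbb E\bar W_{\Delta'}^2\ge1$, we get
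$$
x_\Delta=\theta_\Delta+\sum_{\Delta'}\mathbb E[\bar W_{\Delta'}G_{\Delta'}],\qquad y_\Delta\le\frac{21}{20}\Big(\theta_\Delta+\sum_{\Delta'}\mathbb E[\bar W_{\Delta'}^2G_{\Delta'}]\Big). \tag{8}
$$

We claim that $y_\Delta\le32x_\Delta$ everywhere. Suppose this holds at a child. There we have $\bar W\le2$ when $W\le3$, and $\bar W\le\frac23W$ when $W>3$. By (7), $x\le2\mathbb E[\bar WG]$. Therefore
$$
\mathbb E[\bar W^2G]\le2\mathbb E[\bar WG]+\tfrac49y\le\big(2+\tfrac89\cdot32\big)\mathbb E[\bar WG].
$$
Since $\frac{21}{20}(2+\frac89\cdot32)<32$, the claim follows from (8) by induction from the leaves.

By Cauchy–Schwarz, $x^2\le\mathbb E[\pi D]\,\mathbb E[W(1+W)D]\le33x\,\mathbb E[\pi D]$. Thus
$$
\mathbb ED_\Delta\ge\mathbb E[\pi_\Delta D_\Delta]\ge x_\Delta/33 . \tag{9}
$$
Convexity gives $\mathbb E[\pi\omega(D)]\ge\mathbb E\,\omega(\pi D)\ge\omega(\mathbb E[\pi D])$. Combining this with (7)–(9) yields
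$$
x_\Delta\ge\theta_\Delta+\frac12\sum_{\Delta'}\big(x_{\Delta'}+\omega(x_{\Delta'}/33)\big). \tag{10}
$$

*(iii) Growth along the subtree.* Put $F_k=2^{-k-2}\sum_{\Delta\in\mathcal T_k}x_\Delta$. Sum (10) over $\mathcal T_k$, keeping only the children that lie in $\mathcal T$. Pad $\mathcal T_{k+1}$ with zeros to $2^{k+3}$ terms and apply Jensen's inequality. This gives
$$
F_k\ge2^{-k-2}\sum_{\Delta\in\mathcal T_k}\theta_\Delta+F_{k+1}+\omega(F_{k+1}/33).
$$
On the window, $\theta_\Delta\ge\lambda_k\mu_\Delta/2\ge\mu_\Delta/(200s)$. Hence $F_{9s}\ge C_0/(800s)$.

Suppose that $F_{8s}<500$. Then $0<F_k<500$ for $8s\le k\le9s$. On $[0,500]$ we have $\omega(F/33)\ge cF^2$, so for $8s\le k<9s$,
$$
\frac1{F_{k+1}}-\frac1{F_k}\ge\frac c{1+500c}=:c'.
$$
Summing gives $800s/C_0\ge c's$, which is false if $C_0>800/c'$. We fix such a $C_0$. Then $F_{8s}\ge500$, and (9) gives
$$
\sum_{\Delta\in\mathcal T_{8s}}\mathbb ED_\Delta\ge60\cdot2^{8s}.
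$$

*(iv) Concentration.* The variables $D_\Delta$, $\Delta\in\mathcal T_{8s}$, are independent. Since $G\le D$, each is at most the sum of $\theta$ over the descendants of its cube, and so is at most $2^{4s}$. By (F5), their sum is at least $30\cdot2^{8s}$ outside an event of probability $\exp(-2^{4s})$.

All the inputs $1+\lambda_k\xi_\Delta$ and $\hat L_\Delta$ are at least $9/11$, and $9/(11\cdot16)>e^{-3}$. Hence $\Lambda_\Delta\ge e^{-3}\prod_{\Delta'\prec\Delta,\,\Delta'\in\mathcal T}\Lambda_{\Delta'}$ at depths less than $8s$. At depth $8s$ we have $\Lambda_\Delta\ge W_\Delta e^{D_\Delta}\ge e^{-3}e^{D_\Delta}$. The subtree has at most $8\cdot2^{8s}$ cubes of depth at most $8s$. So outside the exceptional event,
$$
\log\Lambda_R\ge30\cdot2^{8s}-24\cdot2^{8s}=6\cdot2^{8s}.\qquad∎
$$

### A.7 Completing the proof of Theorem 1

Take $C_1$ from Lemma 1. Take $C_2=C_0/c$, with $c$ from Lemma 2, and then take $C_3$ from Proposition 2. If the constant in Theorem 1 is large enough, Proposition 1 provides a heavy cube $U$ such that
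$$
|P(U)-Q(U)|\ge11\sqrt{w_UK/N}\qquad\text{or}\qquad d_{\rm BV}(P_U,Q_U)>C_3(K/N)^{1/d}.
$$
This cube is nominated with probability at least $1-e^{-Nw_U}\ge1-e^{-2K}$. If it is nominated and one term of $E_U$ is at least $e^{3K}$, then $E\ge e^{3K}/(2N^2)\ge1/\alpha$, and the test rejects.

In the first case, the Chernoff and Bernstein inequalities show that, with probability at least $1-3e^{-K}$,
$$
\sum_i\zeta_i^2\le4Nw_U,\qquad\Big|\sum_i\zeta_i-N(P(U)-Q(U))\Big|\le3\sqrt{Nw_UK}.
$$
On this event, $M_U\ge e^{4K}/\sqrt2\ge e^{3K}$.

In the second case, (S) or (W) fails. By Lemma 1, or by Lemma 2 and Proposition 3 with $2^s\ge K$, some ideal cascade is at least $e^{3K}$ with probability at least $1-e^{-K}$. From each sample, every $\Delta\in\mathcal D$ expects at least $N|\Delta|/2\ge32K$ points and needs at most $N|\Delta|/4$. So by (F5), the actual and ideal cascades agree outside an event of probability $2|\mathcal D|e^{-4K}\le e^{-3K}$.

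In either case the type II error is at most $4e^{-K}\le\beta$. ∎

## Appendix B. Proof of Theorem 2

By rescaling, we may take $B=2$. We may also assume that $n_2=m$. Put
$$
\kappa=\max\{\log m,\log(1/\alpha),\log(1/\beta)\}\ge K/3,\qquad k=\lceil(m/\kappa)^{1/d}\rceil,\qquad M=k^d .
$$
Let $P$ be uniform on $(0,1)^d$, and divide this cube into $M$ equal subcubes. Let $Q_i$ have density $3/2$ on one half of subcube $i$, density $1/2$ on the other half, and density $1$ on the rest of $(0,1)^d$. Taking $f$ proportional to the indicator of one half gives
$$
d_{\rm BV}(P,Q_i)\ge\frac1{8dk}\ge c\min(1,K/m)^{1/d}.
$$

Suppose a level-$\alpha$ test has power at least $1-\beta$ against every $(P,Q_i)$. Let $\mathcal L_i$ be the likelihood ratio of $(P,Q_i)$ to $(P,P)$. Direct computation gives
$$
\mathbb E_{P,P}\mathcal L_i\mathcal L_j=1\ \ (i\ne j),\qquad\mathbb E_{P,P}\mathcal L_i^2=\big(1+\tfrac1{4M}\big)^m\le e^{\kappa/4},\qquad\mathbb E_{P,Q_i}\mathcal L_i^{-2}=\big(1+\tfrac1{3M}\big)^m\le e^{\kappa/3}.
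$$
Each possible value of $\kappa$ leads to a contradiction.

- If $\kappa=\log m$, the uniform mixture of the alternatives has $\chi^2$ divergence at most $e^{\kappa/4}/M\le m^{-3/4}\log m<1$ from the null. Their total variation distance is then less than $1/2$, which contradicts $\alpha+\beta\le1/2$.
- If $\kappa=\log(1/\alpha)$, Cauchy–Schwarz on the rejection event gives $9/16\le\alpha e^{\kappa/4}=\alpha^{3/4}$. This is false for $\alpha\le1/4$.
- If $\kappa=\log(1/\beta)$, Cauchy–Schwarz on the acceptance event gives $9/16\le\beta e^{\kappa/3}=\beta^{2/3}$. This is false for $\beta\le1/4$. ∎

## Appendix C. Proof of Theorem 3

### C.1 Review: matching theorems and comparison with a grid

We use two published results.

**(M1)** (García Trillos and Slepčev, 2015, Section 2.2.) Let $\mu$ have a density in $[1/B,B]$ on $(0,1)^2$. Outside an event of probability $C\exp(-(\log m)^{3/2}/C)$, the empirical measure of $m$ i.i.d. draws is within $C(\log m)^{3/4}/\sqrt m$ of $\mu$ in the $\infty$-Wasserstein distance. The constant depends only on $B$.

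**(M2)** (Leighton and Shor, 1989.) Let $m$ be a perfect square. With probability tending to one, every perfect matching between $m$ i.i.d. uniform points of $(0,1)^2$ and the regular $m$-point grid has an edge longer than $c(\log m)^{3/4}/\sqrt m$. The constant is absolute.

Throughout, $n$ is large. Divide $\Omega$ into square *cells* of side $t=1/\lceil2\sqrt2/\varepsilon\rceil$, and put $\nu=nt^2\sim24B\log n$. Points in the same cell or in edge-adjacent cells are neighbors in the graph, and $\varepsilon\le3t$.

Let $\mathcal G$ be the event that every cell count is within a factor of two of its mean. All the means are at least $23\log n$, so (F5) gives $\mathbb P(\mathcal G^c)=o(1/n)$.

Let $\bar\theta$ denote the cell averages of $\theta$. For a block $H$ of cells, let ${\rm DTV}_H$ be the part of ${\rm DTV}$ coming from pairs inside $H$. Let $\Gamma_H$ be the sum of $|\bar\theta_\Delta-\bar\theta_{\Delta'}|$ over adjacent cells of $H$. Suppose each cell of $H$ holds at least $\kappa$ points. Averaging the triangle inequality over pairs, as in Appendix A.2 of GBT, gives
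$$
\sum_{Z_i\in H}|\theta_i-\bar\theta(Z_i)|\le\frac{{\rm DTV}_H(\theta)}\kappa,\qquad\Gamma_H\le\frac{{\rm DTV}_H(\theta)}{\kappa^2}. \tag{11}
$$

Now let $A$ be a union of squares from a subdivision of $\Omega$ with mesh at least $t$. Write ${\rm per}_\Omega(A)$ for the length of $\partial A\cap\Omega$. At most $C\,{\rm per}_\Omega(A)/t$ cells lie within $\varepsilon$ of this boundary. Hence, on $\mathcal G$,
$$
{\rm DTV}(\mathbf 1_A)\le C(\log n)^2\,{\rm per}_\Omega(A)/t. \tag{12}
$$

### C.2 Proof of part (a)

*The critical value.* Draw $n$ i.i.d. points from $\mu=(P+Q)/2$ by first tossing a fair coin for each, and condition on exactly $m$ heads. This event has probability at least $1/(2\sqrt m)$, and the conditional law is that of the randomly permuted pooled sample.

By (M1), the two halves of the permuted sample can therefore be matched within distance $r=C(\log n)^{3/4}/\sqrt n$, except with probability $o(n^{-2})$. By Markov's inequality, with probability $1-o(1/n)$, at least a fraction $1-\alpha$ of the relabelings admit such a matching.

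Fix such a relabeling $\sigma'$ and work on $\mathcal G$. Join the cells of each matched pair by a horizontal path followed by a vertical path. If a path uses a given grid edge, one of its two points lies in the same row or column as that edge, within distance $Cr$. So each grid edge is used at most $C(r/t)\log n$ times. By (11),
$$
\sigma'^\top\theta\le\sum_i|\theta_i-\bar\theta(Z_i)|+C(r/t)(\log n)\,\Gamma_\Omega\le C(\log n)^{-3/4}\,{\rm DTV}(\theta).
$$
Thus the critical value is at most $C(\log n)^{-3/4}$.

*The statistic.* Let $\rho=d_{\rm BV}(P,Q)\ge(\log n)^{3/4}/\sqrt n$, so that $t=o(\rho)$. Lemma 3 with mesh $t$ provides a deterministic lattice region $A$ with $|P(A)-Q(A)|\ge\rho\,{\rm per}(A)/4$.

We have $|A|\le{\rm per}(A)^2$ and ${\rm per}(A)\ge t$. Bernstein's inequality therefore shows that, with probability $1-o(1/n)$,
$$
|\sigma^\top\mathbf 1_A|\ge\tfrac14m\rho\,{\rm per}(A)-C\sqrt{n\log n}\,{\rm per}(A)\ge\tfrac18m\rho\,{\rm per}(A).
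$$
By (12), $T\ge c\rho\sqrt n\,(\log n)^{-3/2}$. This exceeds the critical value when $\rho\ge C(\log n)^{3/4}/\sqrt n$ with $C$ large enough. ∎

### C.3 Proof of part (b)

*Construction.* Let $b\ge1$ be an absolute constant, chosen below, and put $B_0=b+1$. Let $H$ be a block of $k\times k$ cells, where $k=\lfloor c_0(\log n)^{1/4}\rfloor$, and put $\eta=kt$. Let $H'$ be the concentric square of side $\eta/2$. Let $\phi$ equal $1$ on the left half of $H'$, $-1$ on the right half, and $0$ elsewhere. On $\Omega$, set
$$
p=1-b\eta^2+b\mathbf 1_H+\phi/2,\qquad q=1-b\eta^2+b\mathbf 1_H-\phi/2 .
$$
This pair belongs to $\mathcal P^\infty(2,B)$. Using the left half of $H'$ as a test set gives $d_{\rm BV}(P,Q)\ge\eta/12$, which has the required order.

*A statistic with no power.* Define $T^H$ like $T$, but with $\theta$ restricted to be constant on the sample points in $H$. For large $n$, points of $H'$ have no neighbors outside $H$. So, for every labeling, $T^H$ is unchanged if all points of $H'$ are moved to its center. After this move the two samples have the same law. Hence $T^H$ exceeds its own permutation quantile with probability at most $\alpha$.

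Since $T\ge T^H$ for every labeling, the permutation quantile of $T$ is at least that of $T^H$. It therefore suffices to show that $T=T^H$, for the observed labels, with probability tending to one.

*Flattening on $H$.* The constants in this paragraph and the next are absolute. On $\mathcal G$, each cell of $H$ holds between $b\nu/2$ and $4b\nu$ points, and every other cell holds at most $2\nu$.

Given $\theta$, let $a$ be the mean of its cell averages over $H$. The discrete Poincaré inequality gives $\sum_{\Delta\subset H}|\bar\theta_\Delta-a|\le Ck\Gamma_H$. In each column, any value of $|\bar\theta_\Delta-a|$ is at most its column average plus the variation of $\bar\theta$ along that column. So the sum of $|\bar\theta_\Delta-a|$ over any one row is at most $C\Gamma_H$, and the same holds for any one column. Let $H_\partial$ be the union of the three outermost rows or columns on each side of $H$. By (11),
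$$
\sum_{Z_i\in H}|\theta_i-a|\le\frac{Ck}{b\nu}{\rm DTV}_H(\theta),\qquad\sum_{Z_i\in H_\partial}|\theta_i-a|\le\frac C{b\nu}{\rm DTV}_H(\theta).
$$

Let $\theta'$ equal $a$ on $H$ and $\theta$ elsewhere. Within $H$, only points of $H_\partial$ have neighbors outside $H$, and each has at most $C\nu$ of them. Hence
$$
{\rm DTV}(\theta')\le{\rm DTV}(\theta)-(1-C/b)\,{\rm DTV}_H(\theta).
$$
Fix $b$ so that $C/b\le1/2$. Then
$$
\sigma^\top\theta\le T^H\,{\rm DTV}(\theta')+\frac{Ck}\nu\big({\rm DTV}(\theta)-{\rm DTV}(\theta')\big).
$$
On $\mathcal G$, it follows that
$$
T\le\max\{T^H,\ Cc_0(\log n)^{-3/4}\}. \tag{13}
$$

*The noise dominates.* Couple the data with i.i.d. uniform points $X_i^0,Y_i^0$, so that each observation differs from its uniform counterpart with probability at most $(b+1)\eta^2$. With probability tending to one, at most $2(b+1)n\eta^2$ observations differ.

Let $r=c(\log m)^{3/4}/\sqrt m$ be the length in (M2). By Hall's theorem, with probability tending to one, some subset $F$ of the points $X_i^0$ has fewer than $|F|$ grid points within distance $r$. The part of $\Omega$ within $0.6r$ of $F$ then has area less than $|F|/m$.

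Subdivide $\Omega$ into squares of side $w\in[r/8,r/4]$. Let $A$ be the union of the squares that meet $F$, and let $A^+$ consist of $A$ and the edge-adjacent squares. Every point of $A^+$ is within $\sqrt5w<0.6r$ of $F$, so $|A^+|<|F|/m\le1$. Thus $\ell:={\rm per}_\Omega(A)\ge w$. Also $|A^+|\ge|A|+w\ell/4$, and therefore
$$
\#\{i:X_i^0\in A\}\ge m|A|+mw\ell/4 .
$$

The set $A$ is independent of the $Y_i^0$. Given $A$, their count in $A$ has variance $m|A|(1-|A|)\le Cm\ell^2$, by (F2). Since $mw^2\to\infty$, Chebyshev's inequality shows that this count is at most $m|A|+mw\ell/16$ with probability tending to one.

For small $c_0$, the number of observations that differ under the coupling is at most $mw^2/16$. So $\sigma^\top\mathbf 1_A\ge mw\ell/8$. By (12), with probability tending to one,
$$
T\ge c_1(\log n)^{-3/4},
$$
where $c_1$ does not depend on $c_0$. Taking $c_0$ small enough, (13) forces $T=T^H$. ∎

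## Appendix D. Technical Results

### D.1 Total variation

The following hold for $f\in{\rm BV}(\mathbb R^d)$ and every cube $\Delta$; see Chapter 3 of Ambrosio, Fusco and Pallara (2000).

- **(F1)** Sobolev inequality: $\|f\|_{L^{d/(d-1)}}\le C\,{\rm TV}(f)$.
- **(F2)** Poincaré inequality: $\|f-f_\Delta\|_{L^{d/(d-1)}(\Delta)}\le C|Df|(\Delta)$. In particular, $\int_\Delta|f-f_\Delta|\le C\ell_\Delta|Df|(\Delta)$.
- **(F3)** ${\rm TV}((f-f_\Delta)\mathbf 1_\Delta)\le C|Df|(\Delta)$. This follows from the trace inequality and (F2).
- **(F4)** $\|f(\cdot+v)-f\|_{L^1}\le\|v\|_2\,{\rm TV}(f)$, and ${\rm TV}(f)=\int{\rm per}(\{f>u\})\,du$.

**Lemma 3.** *Let $d=2$, $|p-q|\le b$ and $t>0$. Then*
$$
d_{\rm BV}(P,Q)\le Cbt+2\sup_A\frac{|P(A)-Q(A)|}{{\rm per}(A)},
$$
*where $A$ ranges over the regions enclosed by simple closed paths in the lattice $t\mathbb Z^2$.*

*Proof.* Let ${\rm TV}(f)\le1$, and let $f_t$ be obtained by averaging $f$ over the lattice squares. By (F2), $\|f-f_t\|_{L^1}\le Ct$. By (F4),
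$$
{\rm TV}(f_t)\le t^{-1}\sum_{i=1,2}\|f(\cdot+te_i)-f\|_{L^1}\le2 .
$$
Write $f_t=\int_0^\infty(\mathbf 1_{\{f_t>u\}}-\mathbf 1_{\{f_t<-u\}})\,du$. These level sets are finite unions of squares, and their perimeters integrate to ${\rm TV}(f_t)$.

Orient the boundary edges of such a set so that the set lies on their left. Every vertex then has equal in-degree and out-degree, so the boundary splits into edge-disjoint simple directed cycles. Winding numbers add. Hence the indicator of the set is a signed sum of indicators of the enclosed regions, whose perimeters sum to the perimeter of the set. The lemma follows. ∎

### D.2 Concentration inequalities

**(F5)** If $S$ is a sum of $r$ independent variables in $[-1,1]$, then
$$
\mathbb E\exp\big((S-\mathbb ES)^2/(4r)\big)\le\sqrt2 .
$$
This follows from Hoeffding's lemma and the identity $e^{x^2/2}=\mathbb Ee^{xg}$ for standard normal $g$.

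If $S$ is a sum of independent variables in $[0,M]$, the Chernoff bounds give
$$
\mathbb P(S\le\mathbb ES/2)\le e^{-\mathbb ES/(8M)},\qquad\mathbb P(S\ge2\,\mathbb ES)\le e^{-\mathbb ES/(3M)} .
$$
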